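\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uk}{\underline{k}}
\newcommand{\gauss}{\mathcal{G}}
\newcommand{\ent}{\mathfrak{h}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Weak Mixing for ITMs beyond Gibbs Measures]{Weak Mixing for Interval Translation Mappings beyond Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
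We prove that almost every Bruin-Troubetzkoy interval translation mapping of infinite type is weakly mixing, with respect to any ergodic measure of the renormalization that has positive entropy and log-integrable digits. This was known for Gibbs measures. We also show that \emph{every} map of infinite type in this family is topologically weakly mixing, and that it is weakly mixing if its digits are bounded. Examples show that integrability cannot be dropped, and that boundedness cannot be replaced by any growth rate. The positive results extend to Bruin maps on any number of intervals whose digits are all at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{ITMs}
An interval translation mapping (ITM) is a map $T$ of $[0,1)$ into itself which translates each piece of a finite partition into intervals. The images of the pieces may overlap. Boshernitzan and Kornfeld~\cite{BK} found an example in which the sets $T^n[0,1)$ never stabilize and the attractor is a Cantor set. Such maps are said to be of \emph{infinite type}. Their example belongs to the family of Bruin and Troubetzkoy~\cite{BT} (BT, for short), defined for $0<\beta<\alpha<1$ by
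\[
T_{\alpha,\beta}(x)=\begin{cases}
x+\alpha, & x\in[0,1-\alpha),\\
x+\beta, & x\in[1-\alpha,1-\beta),\\
x+\beta-1, & x\in[1-\beta,1).
\end{cases}
\]
Inducing on $[1-\alpha,1)$ and rescaling acts on the parameters by
\[
\gauss(\alpha,\beta)=\Bigl(\frac{\beta}{\alpha},\ k+\frac{\beta-1}{\alpha}\Bigr),\qquad k=\Bigl\lfloor\frac1\alpha\Bigr\rfloor .
\]
The map $T_{\alpha,\beta}$ is of infinite type when the $\gauss$-orbit of $(\alpha,\beta)$ stays in the triangle $0<\beta<\alpha<1$. The successive values $k_1,k_2,\dots$ of $k$ along this orbit are its \emph{digits}. They identify the parameters of infinite type with
\[
\Sigma=\{\uk\in\NN^\NN : k_n>1\text{ for infinitely many even and infinitely many odd }n\},
\]
and they conjugate $\gauss$ to the shift $\sigma$, see~\cite{BT} and~\cite[Section~2]{BR}.

The dynamics on the attractor is coded by a minimal subshift, recalled in Section~\ref{sec:BT}. We call the ITM \emph{topologically weakly mixing} if this subshift has no non-constant continuous eigenfunction. We call it \emph{weakly mixing} if all the ergodic invariant probabilities of the subshift are weakly mixing. Whenever we prove the latter property for a BT ITM, we have $\liminf k_n<\infty$, and there is in fact only one invariant probability~\cite{BR}.

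\subsection{Main results}
Bruin and Radinger~\cite{BR} proved weak mixing for eventually periodic digits (see also~\cite{Me}) and for a dense $G_\delta$ set of parameters. They also gave criteria for the absence of eigenvalues in terms of the stable direction of the renormalization cocycle, which apply in particular to linearly recurrent maps. Artigiani, Hubert and Skripchenko~\cite{AHS} constructed a natural $\gauss$-invariant measure and conjectured that weak mixing holds almost surely. This was proved by Artigiani, Avila, Ferenczi, Hubert and Skripchenko~\cite[Theorem~2]{AAFHS}. Their proof uses the version of the Avila-Forni argument~\cite{AF} due to Hubert and Matheus~\cite[Appendix]{So}. It requires a Gibbs measure and a Zariski dense cocycle. Hubert and Skripchenko~\cite{HS} have since shown that typical maps for the natural measure are also rigid.

Our first result needs no assumption on the regularity or the support of the measure.

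\begin{theorem}\label{thm:typical}
Let $\mu$ be an ergodic $\sigma$-invariant probability on $\Sigma$ with positive entropy and $\int\log k_1\,d\mu<\infty$. Then $\mu$-almost every BT ITM is weakly mixing.
\end{theorem}

The measure of~\cite{AHS} satisfies these hypotheses: it has positive entropy, being a Gibbs measure, and integrability is checked in~\cite[Section~6.4]{AAFHS}. So Theorem~\ref{thm:typical} contains~\cite[Theorem~2]{AAFHS}. The second result has no exceptional set at all.

\begin{theorem}\label{thm:every}
Every BT ITM of infinite type is topologically weakly mixing. If its digits are bounded, then it is weakly mixing.
\end{theorem}

The second statement allows arbitrarily long strings of digits $1$, so it is not restricted to linearly recurrent maps. The first one shows that the eigenfunctions constructed in~\cite[Section~8]{AAFHS} can never be made continuous.

One could hope that weak mixing holds almost surely for every invariant measure. This is false.

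\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item[(a)] There is an ergodic $\sigma$-invariant probability on $\Sigma$, of finite positive entropy, for which almost every BT ITM is not weakly mixing.
\item[(b)] For every function $\psi\colon\NN\to[1,\infty)$ tending to infinity, there is a BT ITM of infinite type which is not weakly mixing and satisfies $k_n\le\psi(n)$ for all $n$.
\end{enumerate}
\end{theorem}

Thus integrability cannot be removed from Theorem~\ref{thm:typical}, and boundedness is the optimal growth condition in Theorem~\ref{thm:every}. We do not know whether the entropy assumption is needed. Among log-integrable ergodic measures, we leave open exactly those of zero entropy with unbounded digits.

Finally, we consider the generalization of the BT family due to Bruin~\cite{Br}.

\begin{theorem}\label{thm:bruin}
For every $d\ge4$, Theorems~\ref{thm:typical} and~\ref{thm:every} hold for Bruin ITMs on $d$ intervals, with $\Sigma$ replaced by $\{2,3,\dots\}^\NN$.
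\end{theorem}

This complements~\cite[Theorem~3]{AAFHS} but does not contain it, since the measure used there charges the digit $1$.

Let us describe the proof of Theorem~\ref{thm:typical}. By the Veech criterion~\cite{Ve}, an eigenvalue $e^{2\pi it}$ gives an orbit of the cocycle on the torus which is usually close to $0$. As in~\cite{AF}, the difficulty is that this orbit may occasionally wind around the torus. The number of winding patterns is subexponential, by a count of Erd\H{o}s-Kahane type (compare~\cite{BS}). Instead of conditioning on the first digits and using the randomness of the later ones, we fix the later digits and vary the first $m$. Positive entropy gives three different beginnings with the same winding pattern over a long window. A Liouville inequality then forces $t$ and $t(\alpha-\beta)$ to lie in $\QQ+\QQ\alpha+\QQ\beta$. This places $(\alpha,\beta)$ on a rational conic, which almost never happens.

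\subsection{Organization of the paper}
Section~\ref{sec:BT} sets up the towers and the Veech criterion. Section~\ref{sec:stable} studies the stable direction of the cocycle and its arithmetic. Theorems~\ref{thm:every}, \ref{thm:typical}, \ref{thm:bruin} and~\ref{thm:examples} are proved, in this order, in Sections~\ref{sec:every} to~\ref{sec:examples}.

\section{Bruin-Troubetzkoy ITMs}\label{sec:BT}

We write $|\cdot|$ for the sup norm of a vector, and for the sum of the absolute values of the entries of a matrix. The distance from a number or a vector to the integer lattice is $\|\cdot\|$. We put $\one=(1,\dots,1)$.

\subsection{Substitutions and towers}
The substitutions of~\cite{BT} and their matrices are
\[
\chi_k\colon\ 1\mapsto2,\quad 2\mapsto31^k,\quad 3\mapsto31^{k-1},
\qquad
A_k=\begin{pmatrix}0&k&k-1\\1&0&0\\0&1&1\end{pmatrix}\in\GL(3,\ZZ).
\]
Note that $|A_k^{\pm1}|=2k+2$. Fix $\uk\in\Sigma$ and put $A_{m,n}=A_{k_{m+1}}\cdots A_{k_n}$. We say that $n\ge0$ is \emph{active} if $k_{n+1}>1$. The \emph{words of level $n$} are the images $U_n,V_n,W_n$ of $1,2,3$ under $\chi_{k_1}\cdots\chi_{k_n}$. They satisfy
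\begin{equation}\label{eq:words}
U_{n+1}=V_n,\qquad V_{n+1}=W_nU_n^{k_{n+1}},\qquad W_{n+1}=W_nU_n^{k_{n+1}-1}.
\end{equation}
Let $(X,S)$ be the two-sided subshift generated by these words. It is the natural extension of the symbolic model of the attractor~\cite{BT}.

We use two standard facts, see~\cite[Section~2]{BR}. First, for each $m$ the matrix $A_{m,n}$ is positive for large $n$, so $X$ is minimal. Second, each $x\in X$ can be desubstituted in a unique way, since the blocks $\chi_k(a)$ start exactly at the letters other than $1$. This cuts $x$ into words of level $n$, at positions that we call \emph{cut points of level $n$}. It also partitions $X$ into three Rokhlin towers, named $U_n$, $V_n$ and $W_n$.

The heights of the towers form the row vector
\[
h_n=\one A_{0,n}=(H_n,H_{n+1},G_n).
\]
Put $H_{-1}=0$ and $\Delta_n=H_{n+1}-H_n$. From~\eqref{eq:words} we get, for $n\ge0$,
\begin{equation}\label{eq:heights}
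\begin{aligned}
G_{n+1}&=G_n+(k_{n+1}-1)H_n, &\qquad H_{n+2}&=G_n+k_{n+1}H_n,\\
G_n&=H_{n+1}-H_{n-1}, &\qquad \Delta_{n+1}&=\Delta_{n-1}+(k_{n+1}-1)H_n.
\end{aligned}
\end{equation}
Hence $H_n$ and $G_n$ are non-decreasing and tend to infinity, and
\begin{equation}\label{eq:ratio}
G_n\le H_{n+1}\le(k_n+1)H_n\qquad(n\ge1).
\end{equation}

Given an invariant probability $\nu$ on $X$, let $b_n=(b_{n,a})_a$ be the column of the measures of the three bases. Then $h_nb_n=1$ and $b_n=A_{k_{n+1}}b_{n+1}$. This gives
\begin{equation}\label{eq:bases}
(k_{n+1}-1)b_{n,3}\le b_{n,1}\le k_{n+1}b_{n,3},\qquad b_{n,2}=b_{n+1,1}\le k_{n+2}b_{n,3}.
\end{equation}

\begin{lemma}\label{lem:injective}
Two different words $k_1\cdots k_m$ of the same length give non-proportional vectors $h_m$.
\end{lemma}

\begin{proof}
These vectors are positive and primitive, so it is enough to recover the word from $h_m$. The vector $h_m$ determines $H_{m-1}$, $H_m$ and $H_{m+1}$. By~\eqref{eq:heights},
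\[
H_{m+1}-H_m=k_mH_{m-1}-H_{m-2}.
\]
We have $0<H_{m-2}\le H_{m-1}$ if $m\ge2$, and $H_{-1}=0$. So $k_m$ is determined, hence so is $h_{m-1}$, and we conclude by induction.
\end{proof}

For a word $U$, let $U^-$ be $U$ without its last letter.

\begin{lemma}\label{lem:prefix}
Every infinite concatenation of words of level $n$ begins with $U_n^-$. If its first word is $V_n$ or $W_n$, it begins with $V_n^-$.
\end{lemma}

\begin{proof}
For $n=0$ these prefixes are empty. Assume the lemma for $n$. A concatenation of level $n+1$ is a concatenation of level $n$ starting with $V_n$ or $W_n$. So it begins with $V_n^-=U_{n+1}^-$. If its first word is $W_{n+1}$, it begins with $W_{n+1}U_n^-=V_{n+1}^-$. If its first word is $V_{n+1}$, there is nothing more to prove.
\end{proof}

\subsection{The Veech criterion}
Let $\nu$ be an ergodic invariant probability on $X$. Suppose that $\varphi\circ S=e^{2\pi it}\varphi$ almost everywhere, with $|\varphi|=1$. The next lemma is the classical argument of~\cite{Ve,Ho}, in the form we need.

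\begin{lemma}\label{lem:return}
There is a non-increasing sequence $\epsilon_n\to0$ with the following property. Let $B$ be a measurable subset of the base of the $a$-th tower of level $n$. If $q$ is a cut point of level $n$ of every $x\in B$, then
\[
\nu(B)\,\min(h_{n,a},H_n)\,\|tq\|\le\epsilon_n.
\]
\end{lemma}

\begin{proof}
The left side is at most $1$, so we may assume that $n$ is large. Let $\ell=\min(h_{n,a},H_n)$ and $L=\lfloor\min(G_n,H_n)/5\rfloor$. Let $E$ be the union of the disjoint sets $S^jB$, for $L\le j<\ell-1-L$. Then $\nu(E)\ge\ell\nu(B)/4$. By Lemma~\ref{lem:prefix}, the points $x$ and $S^qx$ agree on $[-L,L]$ for every $x\in E$. Let $\varphi_L$ be the conditional expectation of $\varphi$ given the coordinates in $[-L,L]$. Then
\[
4\|tq\|\,\nu(E)\le\int_E|\varphi\circ S^q-\varphi|\,d\nu\le2\int|\varphi-\varphi_L|\,d\nu .
\]
The right side tends to $0$ as $n\to\infty$.
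\end{proof}

Fix two words of digits $\mathbf a$ and $\mathbf a'$ whose matrices are positive. We say that $n$ is a \emph{good time} if $k_1\cdots k_n$ ends with $\mathbf a$ and $k_{n+1}k_{n+2}\cdots$ begins with $\mathbf a'$.

\begin{corollary}\label{cor:veech}
If there are infinitely many good times, then $\|th_n\|\to0$ along them.
\end{corollary}

\begin{proof}
At a good time, the entries of $h_n$ have bounded ratios, and so do those of $b_n$. Hence $b_{n,a}\min(h_{n,a},H_n)$ is bounded below. Apply Lemma~\ref{lem:return} to the whole base, with $q=h_{n,a}$.
\end{proof}

\section{The stable direction of the cocycle}\label{sec:stable}

Let $w=w(\uk)=(\alpha,\beta,\beta-1)$ be the row vector of the translations of $T_{\alpha,\beta}$. The definition of $\gauss$ says that $wA_{k_1}=\alpha\,w(\sigma\uk)$. Therefore
\[
wA_{0,n}=(\xi_n,\xi_{n+1},-\zeta_n),\qquad 0<\xi_{n+1}<\xi_n,\qquad 0<\zeta_{n+1}=\zeta_n-(k_{n+1}-1)\xi_n .
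\]
Let $w^\perp$ be the space of columns $f$ with $wf=0$. We show that the inverse cocycle does not expand $w^\perp$. This is in the spirit of the Pisot estimates of~\cite{AD} and~\cite{AHS}. Here we need a version valid for every $\uk\in\Sigma$.

For $f\in w^\perp$, we can write $A_{0,n}^{-1}f=(e_n,e_{n+1},g_n)^\top$, where
\begin{equation}\label{eq:eg}
e_{n+2}=e_n-(k_{n+1}-1)g_n,\qquad g_{n+1}=g_n-e_{n+2}.
\end{equation}
The relation $wf=0$ gives $\zeta_ng_n=\xi_ne_n+\xi_{n+1}e_{n+1}$. Substituting in~\eqref{eq:eg}, we get
\begin{equation}\label{eq:convex}
e_{n+2}=(1-\theta_n)e_n-\theta_n\frac{\xi_{n+1}}{\xi_n}e_{n+1},\qquad
\theta_n=\frac{(k_{n+1}-1)\xi_n}{\zeta_n}\in[0,1).
\end{equation}
Note that $\theta_n>0$ exactly when $n$ is active.

Let $c_n(\uk)$ be the operator norm of $(e_0,e_1)\mapsto(e_n,e_{n+1})$ for the sup norm. Then $c_{n+m}(\uk)\le c_n(\uk)\,c_m(\sigma^n\uk)$.

\begin{lemma}\label{lem:contraction}
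For every $\uk\in\Sigma$, we have $c_n(\uk)\le1$ for all $n$, and $c_n(\uk)<1$ for all large $n$.
\end{lemma}

\begin{proof}
Let $E_n$ be the maximum of $|e_n|$ under the conditions $|e_0|,|e_1|\le1$. By~\eqref{eq:convex},
\[
E_{n+2}\le(1-\theta_n)E_n+\theta_n\frac{\xi_{n+1}}{\xi_n}E_{n+1}.
\]
So $E_n\le1$ for all $n$. Moreover $E_{n+2}<1$ if $n$ is active or if $E_n<1$. There are active times of both parities, so $E_n<1$ for all large $n$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\uk\in\Sigma$.
\begin{enumerate}
\item[(a)] If $v\in\RR^3$ and $vA_{0,n}\to0$, then $v\in\RR w$.
\item[(b)] The numbers $1,\alpha,\beta$ are linearly independent over $\QQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f\in w^\perp$. At active times,~\eqref{eq:eg} gives $|g_n|\le|e_n|+|e_{n+2}|$. So $A_{0,n}^{-1}f$ is bounded along these times. Since $vf=(vA_{0,n})(A_{0,n}^{-1}f)$, we get $vf=0$.

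(b) Otherwise $w^\perp$ contains a nonzero integer column $f$. The pair $(e_n,e_{n+1})$ is never zero, because it determines $g_n$. So $\max(|e_n|,|e_{n+1}|)$ is a sequence of positive integers. By Lemma~\ref{lem:contraction}, applied to the shifts of $\uk$, it is non-increasing and decreases infinitely often. This is impossible.
\end{proof}

For the rest of this section, $\mu$ is an ergodic probability on $\Sigma$ with $\int\log k_1\,d\mu<\infty$. Fix $\Lambda>\int\log|A_{k_1}|\,d\mu$. For almost every $\uk$, the ergodic theorem gives
\begin{equation}\label{eq:growth}
|A_{0,n}^{\pm1}|\le e^{\Lambda n}\quad\text{for all large }n.
\end{equation}

\begin{proposition}\label{prop:liouville}
There are $\lambda,\tau>0$, depending only on $\mu$ and $\Lambda$, such that for almost every $\uk$ there is $C>0$ with
\begin{align}
|A_{0,n}^{-1}f|&\le Ce^{-\lambda n}|f| &&\text{for all }f\in w^\perp\text{ and }n\ge0,\label{eq:exp}\\
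|wf|&\ge C^{-1}|f|^{-\tau} &&\text{for all }f\in\ZZ^3\setminus\{0\}.\label{eq:liouville}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:contraction}, there are $N$ and $\delta>0$ such that $\{c_N<1-\delta\}$ has positive measure. Almost every orbit visits this set with a fixed positive frequency. Keep every $N$-th visit and use submultiplicativity. This gives $c_n(\uk)=O(e^{-\lambda n})$, for some $\lambda>0$ independent of $\uk$. Then $g_n\to0$ along active times, so~\eqref{eq:eg} gives $g_n=\sum_{j\ge n}e_{j+2}$. This proves~\eqref{eq:exp}.

Let $f_*=(0,1,-1)^\top$, so that $wf_*=1$. For $f\in\ZZ^3\setminus\{0\}$, the column $f-(wf)f_*$ lies in $w^\perp$ and has norm at most $4|f|$. By~\eqref{eq:growth} and~\eqref{eq:exp}, there is $C'$ such that, for all $n$,
\[
1\le|A_{0,n}^{-1}f|\le C'e^{-\lambda n}|f|+C'e^{\Lambda n}|wf|.
\]
Take the least $n$ for which the first term is at most $1/2$. This gives~\eqref{eq:liouville} with $\tau=\Lambda/\lambda$, after increasing $C$.
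\end{proof}

\begin{proposition}\label{prop:conic}
If $\mu$ has no atoms, then for almost every $\uk$ no nonzero rational polynomial of degree at most $2$ vanishes at $(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Such a polynomial corresponds to a rational quadratic form vanishing at $w$. By Proposition~\ref{prop:stable}(b), this form is irreducible over $\QQ$. Two non-proportional irreducible forms have finitely many common projective zeros. So, after discarding countably many $\uk$, at most one primitive integral form vanishes at $w(\uk)$, up to sign.

Suppose that the proposition fails. Then some primitive integral form $Q(v)=vJv^\top$, with $J$ symmetric, vanishes at $w(\uk)$ for all $\uk$ in a set $Z$ of positive measure. Choose $\uk\in Z$ which satisfies~\eqref{eq:exp} and returns to $Z$ infinitely often. At a return time $n$, put $A=A_{0,n}$. The form $v\mapsto Q(vA)$ is primitive and vanishes at $w$. Hence $AJA^\top=\pm J$, that is,
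\begin{equation}\label{eq:J}
J(vA)^\top=\pm A^{-1}Jv^\top\qquad\text{for all }v.
\end{equation}

We claim that $vA_{0,n}$ is bounded along the return times, for some $v\notin\RR w$. If $J$ is invertible, take $v\notin\RR w$ with $Jv^\top\in w^\perp$, and use~\eqref{eq:J} and~\eqref{eq:exp}. Otherwise $J$ has rank $2$, by irreducibility. Let $v$ be a primitive integer vector spanning its kernel. Then~\eqref{eq:J} gives $vA=\pm v$, and $v\notin\RR w$ by Proposition~\ref{prop:stable}(b). This proves the claim.

For $f\in w^\perp$, the number $vf=(vA_{0,n})(A_{0,n}^{-1}f)$ then tends to $0$ along the return times. So $v\in\RR w$, a contradiction.
\end{proof}

\section{Weak mixing for individual ITMs}\label{sec:every}

Given $t\in\RR$, let $v_n\in[-1/2,1/2)^3$ be congruent to $th_n$ modulo $\ZZ^3$. The \emph{winding vectors}
\[
p_n=v_nA_{k_{n+1}}-v_{n+1}
\]
belong to $\ZZ^3$. We have $p_n=0$ whenever $|v_nA_{k_{n+1}}|<1/2$.

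The reduction to the stable direction in the next lemma is the one used in~\cite{BR}. Proposition~\ref{prop:stable} allows us to conclude for all parameters.

\begin{lemma}\label{lem:nowinding}
If $v_n\to0$ and $k_{n+1}v_{n,1}\to0$, then $t\in\ZZ$.
\end{lemma}

\begin{proof}
We have $v_nA_{k_{n+1}}\to0$, so $p_n=0$ for all $n$ from some $N$ on. The vector $v=v_NA_{0,N}^{-1}$ lies in $t\one+\ZZ^3$, and $vA_{0,n}=v_n\to0$. By Proposition~\ref{prop:stable}(a), $v=s(\alpha,\beta,\beta-1)$ for some $s\in\RR$. The differences of the coordinates of $v$ are integers, so $s$ and $s(\alpha-\beta)$ are integers. Since $\alpha-\beta$ is irrational, $s=0$. Thus $t\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $\varphi$ be a continuous eigenfunction, with eigenvalue $e^{2\pi it}$. By minimality we may assume that $|\varphi|=1$. Suppose that $0$ and $q$ are cut points of level $n$ of some $x\in X$. By Lemma~\ref{lem:prefix}, the points $S^Lx$ and $S^{q+L}x$ agree on $[-L,L]$, where $L=\lfloor H_n/2\rfloor-1$. Uniform continuity gives $\|tq\|\le\delta_n$, where $\delta_n\to0$ does not depend on $q$.

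Taking $q=h_{n,a}$, we get $v_n\to0$. By~\eqref{eq:words}, we can also take $q=jH_n$ for $1\le j\le k_{n+1}$. When $\delta_n<1/3$, induction on $j$ then gives $|jv_{n,1}|\le\delta_n$ for all these $j$. By Lemma~\ref{lem:nowinding}, $t\in\ZZ$. So $\varphi$ is constant.

Now assume that $k_n\le K$ for all $n$. Let $e^{2\pi it}$ be an eigenvalue for an ergodic measure $\nu$. By Lemma~\ref{lem:nowinding} and~\eqref{eq:heights}, it is enough to prove that $\|tH_m\|\to0$. Let $n<n'$ be consecutive active times. Put
\[
G=G_{n+1}=\dots=G_{n'},\qquad l=\lfloor(n'-n-1)/2\rfloor .
\]
All the $o(1)$ below are as $n\to\infty$.

\emph{Step 1: $\|tH_n\|=o(1)$.} By~\eqref{eq:bases}, $b_{n,3}\le b_{n,1}$ and $b_{n,2}\le Kb_{n,1}$. With~\eqref{eq:ratio}, this gives $1=h_nb_n\le(K+1)(K+2)H_nb_{n,1}$. Apply Lemma~\ref{lem:return} to the first base.

\emph{Step 2: $\|jtG\|=o(1)$, uniformly for $0\le j\le l+1$.} Since $n$ is active, $G\ge H_n$. So $H_{n+2}=G+H_n\le2G$, and~\eqref{eq:bases} gives $1\le2(2K+1)Gb_{n+1,3}$. Also $H_{n+1}\ge G/(K+1)$, by~\eqref{eq:ratio}. Thus $b_{n+1,3}\min(G,H_{n+1})$ is bounded below in terms of $K$.

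Write $U,V,W$ for the words of level $n+1$. The words of level $n+1+2l$ are $W^lU$, $W^lV$ and $W$. Hence $b_{n+1,3}\ge l(b_{n+1,1}+b_{n+1,2})$. Let $1\le j\le\max(1,l/2)$. Let $B$ be the set of points of the third base of level $n+1$ whose decomposition starts with $W^j$. Then
\[
\nu(B)\ge b_{n+1,3}-(j-1)(b_{n+1,1}+b_{n+1,2})\ge b_{n+1,3}/2 .
\]
Lemma~\ref{lem:return} gives $\|jtG\|=o(1)$ for these $j$. Every positive integer up to $l+1$ is a sum of at most four of them.

\emph{Step 3: conclusion.} We have $H_{m+2}=H_m+G$ for $n\le m<n'$. So, for $n\le m\le n'$, there is $0\le j\le l+1$ such that
\begin{equation}\label{eq:Hm}
H_m=H_n+jG\ \text{ ($m-n$ even)},\qquad H_m=H_n+\Delta_n+jG\ \text{ ($m-n$ odd)}.
\end{equation}
If $n'-n$ is odd, take $m=n'$. Steps 1 and 2 then give $\|t\Delta_n\|=o(1)$. If $n'-n$ is even, then $\Delta_n=\Delta_{n'}$ by~\eqref{eq:heights}. Since $\uk\in\Sigma$, finitely many such equalities bring us to the odd case, at a later time. So $\|t\Delta_n\|=o(1)$ along all active times. Now~\eqref{eq:Hm} shows that $\|tH_m\|\to0$.
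\end{proof}

\section{From positivity of the entropy to weak mixing}\label{sec:entropy}

In this section we prove Theorem~\ref{thm:typical}. Let $\ent>0$ be the entropy of $\mu$. Since $\log k_1$ is integrable, the generating partition by the first digit has finite entropy. Since $\ent>0$, the measure has no atoms. With $\Lambda,\lambda,\tau$ as in Section~\ref{sec:stable}, put $\kappa=9\tau+7$, and fix an integer $D\ge2$ with
\begin{equation}\label{eq:D}
\lambda D\ge3\Lambda(\kappa+2).
\end{equation}

\subsection{General setting}
Every $\uk\in\Sigma$ begins with two consecutive words whose matrices are positive. So we can choose $\mathbf a$ and $\mathbf a'$ such that the cylinder $[\mathbf a\mathbf a']$ has positive measure. Then almost every $\uk$ has infinitely many good times.

Consider the Borel set of pairs $(\uk,t)\in\Sigma\times(0,1)$ such that $\uk$ has infinitely many good times and $\|th_n\|\to0$ along them. By Corollary~\ref{cor:veech}, it is enough to show that its projection to $\Sigma$ has measure zero. Suppose that it does not. The Jankov-von Neumann selection theorem~\cite[Theorem~18.1]{Ke} gives a Borel set $E$ of positive measure and a Borel function $t(\uk)$ on $E$ whose graph consists of such pairs. Let $v_n(\uk)$ and $p_n(\uk)$ be the vectors of Section~\ref{sec:every} for $t=t(\uk)$.

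The number $t(\uk)$ is irrational. Indeed, otherwise $th_n\in\ZZ^3$ at all large good times. Since $A_{0,n}\in\GL(3,\ZZ)$, this would give $t\in\ZZ$. We will reach a contradiction by proving that $t(\uk)$ is rational for almost every $\uk\in E$.

\subsection{Counting the winding patterns}
We say that $\uk,\uk'\in E$ are \emph{$m$-equivalent} if
\[
\sigma^m\uk=\sigma^m\uk'\qquad\text{and}\qquad p_n(\uk)=p_n(\uk')\ \text{ for }m\le n<Dm.
\]

\begin{lemma}\label{lem:three}
After replacing $E$ by a subset of positive measure, the following holds. The estimate~\eqref{eq:growth} is uniform on $E$, and for almost every $\uk\in E$ and all large $m$, the $m$-equivalence class of $\uk$ has at least three elements.
\end{lemma}

\begin{proof}
Let $s(\uk)$ be the first good time, and put $R(\uk)=|A_{k_1}|\,|A_{0,s(\uk)}^{-1}|$. This is finite almost everywhere. By dominated convergence, there is $R_0$ such that the function
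\[
F(\uk)=\begin{cases}3\log(2k_1+3)&\text{if }R(\uk)>R_0,\\0&\text{otherwise}\end{cases}
\]
has integral less than $\ent/(4D)$.

For $\uk\in E$, the time $n'=n+s(\sigma^n\uk)$ is good, and
\[
|v_nA_{k_{n+1}}|\le R(\sigma^n\uk)\,\|th_{n'}\|.
\]
So, for large $n$, we have $p_n=0$ unless $R(\sigma^n\uk)>R_0$. In any case $|p_n|\le k_{n+1}+1$, which leaves at most $(2k_{n+1}+3)^3$ values.

Let $\pi_m(\uk)$ be the conditional probability of $k_1\cdots k_m$ given $\sigma^m\uk$. Then $\pi_m=\prod_{j<m}\pi_1\circ\sigma^j$ almost everywhere, and $-\int\log\pi_1\,d\mu=\ent$. By the ergodic theorem, we can shrink $E$ and find $m_0$ such that, for all $\uk\in E$ and $m\ge m_0$:
\begin{enumerate}
\item[(i)] $p_m(\uk)=0$ if $R(\sigma^m\uk)\le R_0$;
\item[(ii)] $\sum_{n<Dm}F(\sigma^n\uk)\le\ent m/4$;
\item[(iii)] $\pi_m(\uk)\le e^{-\ent m/2}$;
\item[(iv)] $|A_{0,m}^{\pm1}|\le e^{\Lambda m}$.
\end{enumerate}
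For $n\ge m$, the value $F(\sigma^n\uk)$ depends only on $\sigma^m\uk$. So, by (i) and (ii), each fiber of $\sigma^m$ contains at most $e^{\ent m/4}$ classes. By (iii), the union of the classes with at most two elements has measure at most $2e^{-\ent m/4}$. The Borel-Cantelli lemma ends the proof.
\end{proof}

\subsection{End of the proof}
Fix $\uk\in E$ satisfying the conclusions of Lemma~\ref{lem:three} and of Propositions~\ref{prop:liouville} and~\ref{prop:conic}. Write $t=t(\uk)$, $w=w(\uk)$ and $\gamma=\alpha-\beta$. The matrices $A_{0,n}$ are those of $\uk$, and the implied constants may depend on $\uk$.

Let $m$ be large and $Y=e^{3\Lambda m}$. Let $\uk^1$ and $\uk^2$ be two other elements of the class of $\uk$. For $i=1,2$, put
\[
u_i=h_m(\uk^i)A_{0,m}^{-1},\qquad z_i=\bigl(v_m(\uk^i)-v_m(\uk)\bigr)A_{0,m}^{-1}.
\]
By Lemma~\ref{lem:injective}, the integer vectors $\one,u_1,u_2$ are pairwise non-proportional. Moreover,
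\begin{equation}\label{eq:z}
z_i=t(\uk^i)\,u_i-t\one-P_i,\qquad P_i\in\ZZ^3,\qquad|u_i|,|P_i|\le Y.
\end{equation}
The digits and the winding vectors agree between the times $m$ and $Dm$. Hence $z_iA_{0,Dm}=v_{Dm}(\uk^i)-v_{Dm}(\uk)$, which has norm at most $1$. By~\eqref{eq:exp} and~\eqref{eq:D},
\begin{equation}\label{eq:zsmall}
|z_if|\le Y^{-\kappa-1}|f|\qquad\text{for all }f\in w^\perp.
\end{equation}

\begin{lemma}\label{lem:approx}
For all large $m$, there are an integer $1\le q_m\le Y^4$ and integer columns $f_m,f_m'$ of norm at most $Y^4$ such that
\[
|q_mt-wf_m|\le Y^{2+\tau-\kappa},\qquad|q_mt\gamma-wf_m'|\le Y^{2+\tau-\kappa}.
\]
\end{lemma}

\begin{proof}
Consider the cross products $a_i=P_i\times u_i$ and $c_i=\one\times u_i$, written as columns. We have $|a_i|\le2Y^2$ and $0<|c_i|\le2Y$. Taking $f=u_i\times w$ in~\eqref{eq:zsmall} eliminates $t(\uk^i)$ and gives
\begin{equation}\label{eq:relation}
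|wa_i+t\,wc_i|\le2Y^{-\kappa}\qquad(i=1,2).
\end{equation}
The coordinates of $c_i$ add up to zero, and $w=\beta\one+(\gamma,0,-1)$. So $wc_i=c_{i,1}\gamma-c_{i,3}$.

Suppose first that $c_1$ and $c_2$ are independent. Then~\eqref{eq:relation} is an approximate linear system for $t\gamma$ and $t$, with a nonzero integer determinant of size $O(Y^2)$. Cramer's rule gives the lemma, with columns of norm $O(Y^3)$ and errors $O(Y^{1-\kappa})$.

Otherwise $n_1c_1+n_2c_2=0$, for some nonzero integers $n_i$ with $|n_i|\le2Y$. By~\eqref{eq:relation}, the integer column $f=n_1a_1+n_2a_2$, of norm $O(Y^3)$, satisfies $wf=O(Y^{1-\kappa})$. Since $\kappa>3\tau+1$, the inequality~\eqref{eq:liouville} forces $f=0$. So $a_1$ is orthogonal to both $u_1$ and $u_2$. These two vectors span the plane orthogonal to $c_1$. Hence $qa_1=-pc_1$ for some integers with $1\le q\le2Y$ and $|p|\le2Y^2$. Now~\eqref{eq:relation} gives $|qt-p|\,|wc_1|=O(Y^{1-\kappa})$. By~\eqref{eq:liouville}, $qt-p=O(Y^{1+\tau-\kappa})$. We take $q_m=q$, $f_m=(0,p,-p)^\top$ and $f_m'=(p,-p,0)^\top$.
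\end{proof}

We now compare two consecutive scales. The integer column $f=q_{m+1}f_m-q_mf_{m+1}$ has norm $O(Y^8)$, and $wf=O(Y^{6+\tau-\kappa})=O(Y^{-8\tau-1})$. By~\eqref{eq:liouville}, $f=0$ for large $m$. So $f_m/q_m$ is eventually constant, and then $t=wf_m/q_m$ exactly. The same argument applies to $t\gamma$.

Thus $t=\ell(\alpha,\beta)$ and $t\gamma=\ell'(\alpha,\beta)$, for two affine functions $\ell,\ell'$ with rational coefficients. The polynomial $(x-y)\ell(x,y)-\ell'(x,y)$ vanishes at $(\alpha,\beta)$. By Proposition~\ref{prop:conic}, it is identically zero. So $\ell$ is constant and $t$ is rational. This contradiction proves Theorem~\ref{thm:typical}. \qed

\section{Bruin ITMs on $d$ intervals}\label{sec:bruin}

\subsection{Definitions}
Let $d\ge4$ and $r=d-1$. Given $1=\alpha_0>\alpha_1>\dots>\alpha_r>0$, the Bruin ITM translates $[1-\alpha_{i-1},1-\alpha_i)$ by $\alpha_i$, for $1\le i\le r$, and translates $[1-\alpha_r,1)$ by $\alpha_r-1$. By~\cite{Br}, the renormalization is
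\[
(\alpha_1,\dots,\alpha_r)\mapsto\Bigl(\frac{\alpha_2}{\alpha_1},\dots,\frac{\alpha_r}{\alpha_1},\ k+\frac{\alpha_r-1}{\alpha_1}\Bigr),\qquad k=\Bigl\lfloor\frac1{\alpha_1}\Bigr\rfloor,
\]
and the attractor is coded by the substitutions
\[
\chi_k(i)=i+1\quad(i<r),\qquad\chi_k(r)=d1^k,\qquad\chi_k(d)=d1^{k-1}.
\]
We consider the parameters which can be renormalized forever, with all digits at least $2$. The matrices act on rows by
\[
vA_k=(v_2,\dots,v_r,\ kv_1+v_d,\ (k-1)v_1+v_d),
\]
and $|A_k^{\pm1}|=2k+r$. Any product of $2r$ of them is positive: in $r$ steps every letter produces $d$, and in $r$ more steps $d$ produces every letter.

\subsection{Proof of Theorem~\ref{thm:bruin}}
We go through the ingredients of the previous proofs.

\emph{Towers.} We now have $h_n=(H_n,\dots,H_{n+r-1},G_n)$. With $H_{-1}=0$,
\[
G_n=H_{n+r-1}-H_{n-1},\qquad H_{n+r}-H_{n+r-1}=k_{n+1}H_n-H_{n-1}.
\]
So $H_n$ is non-decreasing, and the proof of Lemma~\ref{lem:injective} applies. The induction in Lemma~\ref{lem:prefix} shows that, for $1\le a\le r$, a concatenation whose first word has index at least $a$ begins with the $a$-th word without its last letter. Lemma~\ref{lem:return} and Corollary~\ref{cor:veech} follow as before.

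\emph{The stable direction.} Put $w=(\alpha_1,\dots,\alpha_r,\alpha_r-1)$. Then $wA_{k_1}=\alpha_1w(\sigma\uk)$, and $wA_{0,n}=(\xi_n,\dots,\xi_{n+r-1},-\zeta_n)$. For $f\in w^\perp$, write $A_{0,n}^{-1}f=(e_n,\dots,e_{n+r-1},g_n)^\top$. With $\theta_n$ as in~\eqref{eq:convex},
\[
e_{n+r}=e_n-(k_{n+1}-1)g_n=(1-\theta_n)e_n-\theta_n\sum_{j=1}^{r-1}\frac{\xi_{n+j}}{\xi_n}e_{n+j}.
\]
At every step of the renormalization, $1/(k+1)<\alpha_1\le1/k\le1/2$. Hence
\[
\frac{\xi_{n+1}}{\xi_n}\le\frac12,\qquad1>\theta_n>\frac{k_{n+1}-1}{k_{n+1}+1}\ge\frac13 .
\]
So $|e_{n+r}|\le(1-2^{1-r}/3)\max_{0\le j<r}|e_{n+j}|$. Also $|g_n|\le|e_n|+|e_{n+r}|$. This gives~\eqref{eq:exp} for every sequence. It follows that $w^\perp$ contains no nonzero integer column, and that Proposition~\ref{prop:stable}(a) holds. The proof of~\eqref{eq:liouville} is unchanged, with $f_*=(0,\dots,0,1,-1)^\top$.

\emph{Individual maps.} Since $\alpha_1-\alpha_2$ is irrational, Lemma~\ref{lem:nowinding} holds, and so does the proof of topological weak mixing. If the digits are bounded, every $n\ge2r$ is a good time for one of finitely many pairs $(\mathbf a,\mathbf a')$. So any eigenvalue satisfies $v_n\to0$, and Lemma~\ref{lem:nowinding} applies.

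\emph{Typical maps.} Lemma~\ref{lem:three} holds with $d\log(2k_1+3)$ in the definition of $F$. We obtain~\eqref{eq:z} and~\eqref{eq:zsmall} as before. The last step is now simpler, and needs only $z=z_1$, $u=u_1$ and $P=P_1$.

By~\eqref{eq:zsmall}, $z=sw+O(Y^{-\kappa})$, where $s=zf_*$. Since $d\ge4$, Cramer's rule gives a nonzero integer column $f$ of norm $O(Y^2)$ which is orthogonal to $\one$, $u$ and $P$. Then $zf=0$, so $s\,wf=O(Y^{2-\kappa})$. By~\eqref{eq:liouville}, both $s$ and $|z|$ are $O(Y^{2+2\tau-\kappa})$.

The vector $u$ has two different coordinates. Eliminating $t(\uk^1)$ between the corresponding coordinates of~\eqref{eq:z}, we get integers $1\le q_m\le2Y$ and $q_m'$ with $q_mt-q_m'=O(Y^{3+2\tau-\kappa})$. Then $|q_{m+1}q_m'-q_mq_{m+1}'|<1$ for large $m$. So $q_m'/q_m$ is eventually constant, and $t$ is rational. This is the same contradiction as before. \qed

\begin{remark}
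Some restriction on the digits is necessary for this method. For $d=8$ and the digits $(1,1,1,3)^\infty$, a power of the period matrix fixes a nonzero rational column~\cite{HS}. This column lies in $w^\perp$, so both~\eqref{eq:exp} and~\eqref{eq:liouville} fail.
\end{remark}

\section{Examples of non weakly mixing Bruin-Troubetzkoy ITMs}\label{sec:examples}

We return to $d=3$. The examples in~\cite[Section~8]{AAFHS}, modeled on~\cite{FHZ}, use very large digits subject to congruence conditions. We use the same two tools. For Theorem~\ref{thm:examples}(a), the new point is that a single block of digits must work for many starting positions at once.

\subsection{Constructing eigenvalues}
The following sufficient condition is of a classical type, see~\cite{BDM}.

\begin{lemma}\label{lem:sufficient}
Let $\nu$ be an invariant probability on $X$, and put
\[
\Theta_n=H_nb_{n,1}\,\min\bigl(1,\ \|tG_n\|+(k_{n+1}-1)\|tH_n\|\bigr).
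\]
If $\sum_n\Theta_n<\infty$, then $e^{2\pi it}$ is an eigenvalue for $\nu$.
\end{lemma}

\begin{proof}
Let $\ell_n(x)$ be the height of $x$ in its tower of level $n$, and let $\varphi_n=e^{2\pi it\ell_n}$. By~\eqref{eq:words}, the function $\ell_{n+1}-\ell_n$ vanishes outside the first tower of level $n$. On this tower it takes values $G_n+jH_n$, with $0\le j<k_{n+1}$. So $\int|\varphi_{n+1}-\varphi_n|\,d\nu\le2\pi\Theta_n$, and $\varphi_n$ converges in $L^1$ to a function of modulus $1$. Finally, $\varphi_n\circ S=e^{2\pi it}\varphi_n$ outside the top floors, whose measure tends to $0$.
\end{proof}

The number $t$ will be obtained by successive roundings. Let $q_0\ge2$ and $q_{l+1}\ge6q_l$ be integers. Put $t_0=1/q_0$, and let $t_{l+1}$ be a point of $q_{l+1}^{-1}\ZZ$ nearest to $t_l$. Summing the rounding errors, we see that $t_l$ converges to some $t\in(0,1)$, and that
\begin{align}
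\|t'q_l\|&\le\frac{2q_l}{3q_{l+1}}\qquad\text{for }t'\in\{t,t_l,t_{l+1},\dots\},\label{eq:round1}\\
|t-t_l|&\le\frac{\|t_lq_{l+1}\|}{q_{l+1}}+\frac1{q_{l+2}}.\label{eq:round2}
\end{align}
We will also use the following fact. If $M\in\NN$ and $M\|y\|\le2/3$, then $M\|y\|\le2\|My\|$. So, for integers $G$ and $H$,
\begin{equation}\label{eq:unwrap}
M\|tH\|\le2/3\quad\Longrightarrow\quad M\|tH\|\le2\bigl(\|tG\|+\|t(G+MH)\|\bigr).
\end{equation}

\subsection{A stationary example}
\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Put $K_2=3$ and, for $j\ge2$,
\[
Y_j=(2K_j+2)^{2^j},\qquad N_j=Y_j!,\qquad L_j=K_{j+1}=4^jY_j^3N_j .
\]
Choose a $2$-adic integer $\omega\notin\ZZ$ according to the Haar measure, and let $\val$ be the $2$-adic valuation. For every integer $c$ with $j=\val(\omega+c)\ge2$, set
\[
(k_{c-1},k_c,k_{c+1})=(L_j,N_j,L_j).
\]
Choose the remaining digits, one in four, independently and uniformly in $\{2,3\}$. Let $\mu$ be the law of $(k_n)_{n\ge1}$. It is a factor of the product of the odometer and a Bernoulli shift on two symbols. So it is ergodic, with entropy at most $\log2$. Conditioning on $\omega$ shows that its entropy is at least $\frac14\log2$.

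We show that every sequence obtained in this way has an eigenvalue. Let $c_1<c_2<\cdots$ be the record times of the sequence $(\val(\omega+c))_{c\ge0}$, and let $j_1<j_2<\cdots$ be the record values. We omit the first few, so that $c_1,j_1\ge4$. Then $c_i<2^{j_i}$ and $c_{i+1}=c_i+2^{j_i}$. Put $n_i=c_i-2$. We apply the rounding procedure to the denominators
\[
H_{n_1},\ H_{n_1+2},\ H_{n_1+4},\ H_{n_2},\ H_{n_2+2},\ H_{n_2+4},\ \dots
\]
Their ratios are at least $6$, because $H_{m+2}\ge k_{m+1}H_m$ and all the digits are at least $2$.

Fix $i$. Write $n=n_i$, $n'=n_{i+1}$, $j=j_i$, and omit the index $j$ from $Y,N,L$. Put $\eta_i=NY^2/L=4^{-j}/Y$. The digits $k_{n+1},k_{n+2},k_{n+3}$ are $L,N,L$. All the other digits up to position $n'$ are at most $K_j$, and $k_{n'}\le3$. Hence
\[
|h_n|\le Y,\qquad|A_{n+3,m}|\le Y\quad(n+3\le m\le n').
\]
In particular, $H_n$ divides $N$. By~\eqref{eq:heights},
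\[
H_{n+2}=G_n+LH_n,\quad H_{n+3}=H_{n+2}-H_n+NH_{n+1},\quad H_{n+4}=G_{n+2}+LH_{n+2}.
\]

Let $s$ be the approximation of $t$ with denominator $H_{n+4}$. For $t'\in\{s,t\}$, the estimate~\eqref{eq:round1} gives
\begin{equation}\label{eq:twothirds}
L\|t'H_n\|\le2/3,\qquad L\|t'H_{n+2}\|\le2/3 .
\end{equation}
The difference $H_{n+3}-H_{n+2}$ is a multiple of $H_n$, with quotient less than $NY$. So $\|sH_{n+3}\|\le NY/L$. Since $h_{n+3}=(H_{n+3},H_{n+4},H_{n+4}-H_{n+2})$, we get $\|sh_{n+3}\|\le NY/L$. Thus $\|sh_m\|\le\eta_i$ for $n+3\le m\le n'$.

By~\eqref{eq:round2}, $|t-s|\le2\eta_i/H_{n'}$. By~\eqref{eq:ratio}, $|h_m|\le4H_{n'}$ for $m\le n'$. Therefore
\begin{equation}\label{eq:small}
\|th_m\|\le9\eta_i\qquad(n+3\le m\le n').
\end{equation}

We now bound $\Theta_m$ for $n\le m<n'$, for any invariant $\nu$ and any $i\ge2$. Applying~\eqref{eq:small} with $i-1$ in place of $i$, we have $\|th_n\|\le9\eta_{i-1}$.
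\begin{itemize}
\item By~\eqref{eq:unwrap} and~\eqref{eq:twothirds}, $\Theta_n\le3\|tG_n\|+2\|tH_{n+2}\|=O(\eta_{i-1})$.
\item By~\eqref{eq:bases}, $\Theta_{n+1}\le NH_{n+1}b_{n+1,3}\le NY/G_{n+1}\le NY/L\le\eta_i$.
\item Since $G_{n+2}=H_{n+3}-H_{n+1}$, the estimates~\eqref{eq:unwrap}, \eqref{eq:twothirds} and~\eqref{eq:small} give $\Theta_{n+2}\le3\|tG_{n+2}\|+2\|tH_{n+4}\|=O(\eta_{i-1})$.
\item By~\eqref{eq:small}, the remaining terms add up to at most $2^j\cdot9Y\eta_i=9\cdot2^{-j}$.
\end{itemize}
These bounds are summable in $i$. By Lemma~\ref{lem:sufficient}, $e^{2\pi it}\ne1$ is an eigenvalue.
\end{proof}

\subsection{Slowly growing digits}
\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
The sequence $\uk$ is a concatenation of blocks. The $i$-th block consists of $2L$ digits $1$, followed by two digits $N$ and $M$. If it starts after position $n=n_i$, we put
\[
G=G_n,\qquad N=2G,\qquad M=2^{i+3}N,\qquad p=n+2L,\qquad n'=n_{i+1}=p+2 .
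\]
We choose $L\ge2^{i+3}(\Delta_n+1)$ so large that $\psi(p+1),\psi(p+2)\ge M$. Then $\uk\in\Sigma$, and $k_m\le\psi(m)$ for all $m$. By~\eqref{eq:heights},
\begin{gather*}
H_p=H_n+LG,\qquad H_{p+1}=H_{n+1}+LG,\qquad H_{p+2}=NH_{p+1}+(1-2\Delta_n)G,\\
G_{p+1}=H_{p+2}-H_p,\qquad G_{n'}=G_{p+1}+(M-1)H_{p+1},\\
h_{n'}=(H_{p+2},\ G_{n'}+H_{p+1},\ G_{n'}).
\end{gather*}

We apply the rounding procedure with the two denominators $G$ and $H_{p+1}$ from each block, starting with $i=2$. By~\eqref{eq:round1},
\[
L\|tG\|\le2/3,\qquad(M-1)\|tH_{p+1}\|\le2/3,\qquad\|tG_{n'}\|\le2^{-i}.
\]
The formula for $H_{p+2}$ gives $\|tH_{p+2}\|=O(2^{-i})$. So $\|th_{n'}\|=O(2^{-i})$. For $i\ge3$, the previous block gives $\|th_n\|=O(2^{-i})$ as well.

By~\eqref{eq:unwrap}, $L\|tG\|\le2(\|tH_{n+1}\|+\|tH_{p+1}\|)=O(2^{-i})$. Hence
\[
\sum_{n\le m<p}\Theta_m\le2L\|tG\|=O(2^{-i}).
\]
It also follows that $\|tH_p\|$ and $\|tG_{p+1}\|$ are $O(2^{-i})$. Using~\eqref{eq:unwrap} again, we get $\Theta_{p+1}\le3\|tG_{p+1}\|+2\|tG_{n'}\|=O(2^{-i})$.

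Finally, $b_{p,3}=b_{n',1}+b_{n',2}+b_{n',3}$. Since $k_{n'+1}=1$, we have $b_{n',1}\le b_{n',3}$. So $b_{p,3}\le2/G_{n'}$, and
\[
\Theta_p\le NH_pb_{p,3}\le\frac{2N}{M-1}=O(2^{-i}).
\]
By Lemma~\ref{lem:sufficient}, $e^{2\pi it}\ne1$ is an eigenvalue for every invariant measure.
\end{proof}

\end{document}
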